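\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\D}{\nabla_\varepsilon}
\newcommand{\Lap}{\Delta_\varepsilon}
\newcommand{\by}{\langle y\rangle}
\newcommand{\bY}{\langle Y\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\title{A Short Proof of Steady Prandtl Layer Expansions\\ with External Forcing}
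\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo and Iyer on forced steady Prandtl layer expansions, with their boundary conditions and in their norm. The remainder is controlled by three multipliers, Gronwall's inequality and a Wronskian identity. As in the original, the construction of the approximate solution is quoted. Every estimate on the remainder is proved here.
\end{abstract}

\section{Introduction and Notation}

Let $\Omega=(0,L)\times(0,\infty)$, with coordinates $(x,Y)$. This article concerns the forced stationary Navier--Stokes system for $\mathbf U^{NS}=[U^{NS},V^{NS}]$,
\begin{equation}\label{NS}
\mathbf U^{NS}\cdot\nabla\mathbf U^{NS}+\nabla P^{NS}=\eps\Delta\mathbf U^{NS}+\mathbf g_{ext},\qquad \nabla\cdot\mathbf U^{NS}=0,\qquad \mathbf U^{NS}|_{Y=0}=0 .
\end{equation}
As $\eps\to0$, the flow should approach a given shear $[u^0_e(Y),0]$ outside a layer of width $\se$ along the wall. With $y=Y/\se$, one seeks it in the form
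\begin{equation}\label{exp}
\begin{aligned}
U^{NS}&=\sum_{i=0}^4\eps^{i/2}(u^i_e+u^i_p)+\eps^{N_0}u^{(\eps)}=:u_s+\eps^{N_0}u^{(\eps)},\\
\eps^{-1/2}V^{NS}&=\sum_{i=0}^3\eps^{i/2}(v^i_p+v^{i+1}_e)+\eps^2v^4_p+\eps^{N_0}v^{(\eps)}=:v_s+\eps^{N_0}v^{(\eps)} .
\end{aligned}
\end{equation}
The Euler terms depend on $(x,Y)$ and the Prandtl terms on $(x,y)$. The force $\mathbf g_{ext}=[g^{(u)}_{ext},g^{(v)}_{ext}]$ has a similar expansion, which starts at order $\se$. Its leading tangential Prandtl term is $\se\,g^{u,1}_{ext,p}$. We fix $1<N_0\le\frac74$, which covers the two values $1+$ and $\frac32+$ that appear in \cite{GI}.

Set $u_\parallel=(u^0_p-u^0_p|_{y=0})|_{x=0}$ and $v_\parallel=(v^0_p-v^0_p|_{y=0})|_{x=0}$, and write $\langle t\rangle=1+t$.

\begin{definition}[\cite{GI}]
The \emph{degree} of $F\in L^1(\mathbb R_+)$ is
\[
\mathbf d(F)=-\int_0^\infty K(y)\int_y^\infty F(z)\ud z\ud y,\qquad K=u_\parallel e^{-\int_1^yv_\parallel}.
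\]
\end{definition}

The main hypotheses of \cite{GI} are the following, where $\delta$ is a small constant:
\begin{subequations}\label{hyp}
\begin{align}
&v^1_e|_{x=0}\simeq\rho,\quad\text{where }\rho=e^{-mY}\ (m>0)\ \text{ or }\ \rho=\bY^{-m}\ (m\ge2),\label{hyp1}\\
&\|\bY^2u^0_{eYY}\|_\infty\le\delta,\label{hyp2}\\
&\Big|\int_0^\infty K(y)\,g^{u,1}_{ext,p}(0,y)\ud y\Big|\gtrsim1 .\label{hyp3}
\end{align}
\end{subequations}
In addition, \cite{GI} asks that the data be compatible and decay rapidly. The rates are left implicit there. We make them explicit, here by $m\ge2$ and otherwise in Appendix \ref{app}, where we also indicate where the original proof uses them.

For divergence-free fields $\bu=[u,v]$ and $\bar\bu=[\bar u,\bar v]$, put $\Lap=\p_{yy}+\eps\p_{xx}$ and
\[
\cN(\bu,\bar\bu)=v\Lap\bar u-u\Lap\bar v,\qquad \mathrm{NS}(\bu)=\cN(\bu,\bu)-u_{yyy}+2\eps v_{xyy}+\eps^2v_{xxx}.
\]
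Since $\Omega$ is simply connected, the momentum equation in \eqref{NS} is equivalent to its curl,
\[
\mathrm{NS}(\bu_s+\eps^{N_0}\bu^{(\eps)})=G:=\p_yg^{(u)}_{ext}-\se\,\p_xg^{(v)}_{ext}.
\]
The remainder therefore has to solve
\begin{equation}\label{rem}
\cA\bu^{(\eps)}=g-\eps^{N_0}\cN(\bu^{(\eps)},\bu^{(\eps)}),\qquad g:=\eps^{-N_0}\big(G-\mathrm{NS}(\bu_s)\big),
\end{equation}
where
\[
\cA\bu=-R[v]+v_s\Lap u-u\Lap v_s-u_{yyy}+2\eps v_{xyy}+\eps^2v_{xxx},\qquad R[v]=u_s\Lap v-v\Lap u_s .
\]
Its boundary conditions are
\begin{equation}\label{bc}
\begin{gathered}
v^{(\eps)}|_{x=0}=a_0,\quad v^{(\eps)}_x|_{x=L}=a_1,\quad v^{(\eps)}_{xx}|_{x=0}=a_2,\quad v^{(\eps)}_{xxx}|_{x=L}=a_3,\\
u^{(\eps)}|_{y=0}=v^{(\eps)}|_{y=0}=v^{(\eps)}_y|_{y=0}=0,\qquad v^{(\eps)}|_{y\uparrow\infty}=0 .
\end{gathered}
\end{equation}
The data $a_i(y)$ may depend on $\eps$. They are compatible with the wall, $a_i(0)=a_i'(0)=0$, and satisfy
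\begin{equation}\label{data}
\big\|\p_y^ja_i\,\big(w_0+\eps^{-1/2}\by^{\frac12+}\big)\big\|_{L^2}\le1\quad(0\le j\le4),\qquad w_0:=\by/\rho .
\end{equation}
The norm $\cX$ in the next statement is that of \cite{GI}. It is recalled in Definition \ref{norms}.

\begin{theorem}[Main Theorem, Guo--Iyer \cite{GI}]\label{main}
Let the profile data and the force be as in Appendix \ref{app}. Assume \eqref{hyp} with $\delta$ small, assume \eqref{data}, and let $0<\eps\ll L\ll1$. Then the profiles in \eqref{exp} exist and are smooth, with $\|u_s,v_s\|_\infty\lesssim1$, and \eqref{rem}--\eqref{bc} has a divergence-free solution satisfying
\[
\|\bu^{(\eps)}\|_\cX\lesssim1 .
\]
For a constant $c>0$, it is the only solution in the ball $\|\bu^{(\eps)}\|_\cX\le c\,\eps^{1-N_0}$. The corresponding solution of \eqref{NS} obeys
\begin{equation}\label{limit}
\|U^{NS}-u^0_e-u^0_p\|_\infty\lesssim\se,\qquad \|V^{NS}-\se\,v^0_p-\se\,v^1_e\|_\infty\lesssim\eps .
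\end{equation}
\end{theorem}

The uniqueness in \cite{GI} comes from a contraction on a bounded ball of $\cX$. The ball above contains any such ball once $\eps$ is small.

\subsection{Notation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product in the variables $(x,y)$, or in $y$ alone for functions of one variable. Subscripts such as $x=0$ or $y\le1$ restrict the domain, and braces inside a norm denote a list. The function $\rho$ is always evaluated at $Y=\se y$. We set
\[
\D=(\se\p_x,\p_y),\qquad I_x\phi=\int_0^x\phi,\qquad \|\phi\|_{H^1_xL^r_y}=\|\phi|_{x=0}\|_{L^r}+\|\phi_x\|_{L^2_xL^r_y},
\]
and $\D^k\phi$ is the full tensor of scaled derivatives of order $k$.\footnote{In the definition of $\D$ in \cite{GI}, the factor $\se$ is printed on the other component. The estimates there use the present convention.} The space $L^2(w_0)$ has the norm $\|\phi w_0\|$. Implicit constants depend on the bounds for the profiles and on the constants in \eqref{hyp1} and \eqref{hyp3}, but not on $\eps$, $L$ or $\delta$. We always take $\eps\le\min(L^2,\delta^4)$. Hardy's inequalities are $\|\phi/y\|\le2\|\phi_y\|$ if $\phi|_{y=0}=0$, and $\|y^k\phi\|\le2\|y^{k+1}\phi_y\|$ if $\phi|_{y\uparrow\infty}=0$ and $k\ge0$.

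\begin{definition}[\cite{GI}]\label{norms}
Let $q=v/u_s$, $u^0=u|_{x=0}$, $\kappa=(u^0_{yy},u_\parallel'')/\|u_\parallel''\|^2$ and $u_\perp=u^0-\kappa u_\parallel$. Then
\begin{align*}
|||q|||_w&=\|u_s\D q_xw\|+\|\sqrt{u_s}\{q_{yyy},\D^2q_x\}w\|\\
&\qquad+\|u_sq_{xy}w\|_{x=0}+\|\se u_sq_{xx}w\|_{x=L}+\|\{q_{xy},q_{yy}\}w\|_{y=0},\\
||||v||||_w&=\|\se\D^3v_xw\|+\|\{\eps^{3/2}\sqrt{u_s}v_{xxx},\se u_sv_{xyy}\}w\|_{x=0}+\|\eps u_sv_{xxy}w\|_{x=L},\\
\|v\|_{X_1}&=\eps^{-3/16}||||v||||_1+|||q|||_1,\qquad \|v\|_{Y_w}=||||v||||_w+\se\,|||q|||_w,\\
\|u^0\|_B&=\|\{u_\perp''',u_\perp''\}\by\|+\|u_\perp'\|+\|u_\perp\|_{y\le20}+\eps^{1/4}|\kappa|+\eps^{1/4}\|u^0_{yy}\by\rho^{-1/2}\|,\\
\|\bu\|_\cX&=\|u^0\|_B+\eps^{\frac14}\|v\|_{X_1}+\eps^{\frac14+}\|v\|_{Y_1}+\eps^{\frac14-}\|v\|_{Y_{w_0}} .
\end{align*}
\end{definition}

These norms will not be needed until Section \ref{sec.NS}. The approximate solution enters the proof through the following bounds, which are read off from \eqref{exp} in Appendix \ref{app}. With $\theta=\min(y,1)$ and $u_\infty=u^0_e(\infty)$,
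\begin{gather}
u_s\simeq\theta,\qquad |\p_x^ku_s|+|\p_x^kv_s|\lesssim\theta,\qquad w_0\big(|\Lap v_s|+|\Lap v_{sx}|\big)\lesssim\by^{-1},\label{c1}\\
|\p_x^k\p_y^j(u_s-u_\infty)|\lesssim e^{-y}+\eps^{j/2}\bY^{-2},\qquad |\p_x^k\p_y^jv_s|\lesssim e^{-y}+\eps^{j/2}\rho .\label{c2}
\end{gather}
In particular $|\p_x^k\p_y^jv_s|\lesssim\rho$, and $\D\bu_s$ and all its derivatives are $O(\by^{-1})$. On $\{x=0\}$, write $U=u_s|_{x=0}$ and $V=v_s|_{x=0}$. Then
\begin{gather}
\int_y^zV\ge c\int_y^z\rho-C\quad(y<z),\qquad |V'-v_\parallel'|\lesssim\se,\qquad \|U'-u_\parallel'\|\lesssim\delta\eps^{1/4},\label{c3}\\
|\Lap v_s-v_\parallel''|\lesssim\se\,e^{-y}+\delta\eps\rho\bY^{-2}.\label{c4}
\end{gather}
The forcing terms satisfy
\begin{equation}\label{c5}
\|G-\se\,\p_yg^{u,1}_{ext,p}\|_{L^1(x=0)}\lesssim\eps,\qquad \|gw_0\|_{H^1_xL^2_y}\lesssim\se .
\end{equation}

\subsection{Overview of Proof}

\subsubsection*{\normalfont\textit{Part 0: The splitting}}

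We keep the splitting of \cite{GI,GIv}. Suppose $\bu$ satisfies \eqref{bc} with $a_i=0$, and write $u=u^0-I_xv_y$. Then $R[v]$ vanishes on $\{x=0\}$, and
\begin{align}
\cA\bu|_{x=0}&=\cL u^0+\Gamma v,\label{split1}\\
\p_x\cA\bu&=\Lap^2v-R[v_x]+J,\label{split2}
\end{align}
where
\begin{gather*}
\cL u^0=-u^0_{yyy}+Vu^0_{yy}-u^0\Lap v_s|_{x=0},\qquad \Gamma v=(2\eps v_{xyy}+\eps^2v_{xxx}-\eps v_sv_{xy})|_{x=0},\\
J=v\Lap u_{sx}-u_{sx}\Lap v+\p_x(v_s\Lap u-u\Lap v_s).
\end{gather*}
The expression \eqref{split2} is called DNS, for derivative Navier--Stokes.

\subsubsection*{\normalfont\textit{Part 1: The trace $u^0$}}

We show that $\cL^{-1}$ has norm $O(\eps^{-1/2})$. Gronwall's inequality controls $u^0$ up to the single number $u^0_y(0)$, and the degree determines that number. The degree needs almost no computation, because the equation satisfied by the approximate solution already says that $\cL U\approx\se\,\p_yg^{u,1}_{ext,p}$. These observations replace the kernel asymptotics, the compactness estimate, the multiscale estimate and the computation with the first corrector in \cite{GI}.

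\subsubsection*{\normalfont\textit{Part 2: The normal velocity $v$}}

To close the loop $u^0\mapsto v\mapsto u^0$, the trace $\Gamma v$ must be small compared with $\se$. In \cite{GI} this is achieved by gaining a power of $\eps$ on the fourth derivatives of $v$. That gain rests on the five multiplier estimates of \cite{GIv} and on their weighted versions.

Our main observation is that a power of $L$ is enough, and is much easier to obtain. The fourth derivatives can then be taken from regularity for the constant coefficient operator $\Lap^2$. Two unweighted multipliers control the quotient $v_x/u_s$. A third, applied to the convection--diffusion equation for $\Lap v$, supplies both the weight $w_0$ and the power of $L$.

\subsection{Other Works}

Steady expansions were first justified, over a moving plate, by Guo and Nguyen \cite{GN}, who exploited the divergence form of $R$ in terms of a quotient by $u_s$. For a wall at rest, G\'erard-Varet and Maekawa \cite{GM} treated shear layers, and Guo and Iyer \cite{GIv,GI} treated layers that depend on $x$. The splitting \eqref{split1}--\eqref{split2}, the role of $u_\parallel$ and of the degree, the inequality \eqref{hardy}, and the favorable wall term in the quotient estimate are all due to Guo and Iyer. Our first two multipliers are variants of their $q_x$ and $q_{xx}$. The third is the usual multiplier for a convection--diffusion equation.

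The closest earlier simplification is that of Gao and Zhang \cite{GZ}, from whom we take the idea that two quotient estimates suffice. They prescribe the whole velocity on both lateral sides. The unknown trace $u^0$ is then absent, and their result does not imply Theorem \ref{main}. The recent work \cite{GLMZ} on axisymmetric flows imposes the lateral conditions of \eqref{bc} on a stream function, and again uses a chain of five estimates. For results that are global in $x$, see Iyer and Masmoudi \cite{IM}. We know of no proof of Theorem \ref{main} other than the original one.

\section{$\cL^{-1}$ and the Inflow Trace $u^0$}\label{sec.L}

In this section every function depends on $y$ only, and coefficients are evaluated at $x=0$. Define
\[
\|u\|_\cH=\|u''\by\|+\|u'''w_0\|,\qquad \|u\|_*=\|u\|_\cH+\eps^{1/4}\|u''\by\rho^{-1/2}\|,
\]
and let $\cH$ be the space of $u$ with $u(0)=u'(\infty)=0$ and $\|u\|_\cH<\infty$. Since $\rho$ decreases, $|u''|/\rho\le\int_y^\infty|u'''|/\rho$, so Hardy's inequality gives $\|u''/\rho\|\le2\|u'''w_0\|$. Also $\by\rho^{-1/2}\lesssim\eps^{-1/2}\rho^{-1}$, because $\rho\lesssim\bY^{-2}$. Hence
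\begin{equation}\label{H}
\|u/y\|\lesssim\|u'\|\lesssim\|u\|_\cH,\qquad \|u\|_*\lesssim\eps^{-1/4}\|u\|_\cH .
\end{equation}

\begin{theorem}\label{thm.L}
The operator $\cL:\cH\to L^2(w_0)$ is invertible, and
\begin{equation}\label{Linv}
\|\cL^{-1}F\|_*\lesssim\eps^{-1/2}\|Fw_0\| .
\end{equation}
Moreover, if $\|\{b,b',b''\}w_0\|\lesssim1$ and $\|b\|+\|b\|_{L^1}\lesssim\se$, then $\|\cL^{-1}b''\|_*\lesssim1$.
\end{theorem}

\subsection{Control up to One Parameter}

\begin{lemma}\label{first}
For $F\in L^2(w_0)$, the equation $-\varphi'+V\varphi=F$ has exactly one solution in $L^2$, and
\[
\|\varphi\by\|+\|\varphi'w_0\|\lesssim\|Fw_0\|,\qquad \|\varphi\|_\infty\lesssim\|F\|_{L^1}.
\]
\end{lemma}

\begin{proof}
By \eqref{c3}, the homogeneous solution $e^{\int_0^yV}$ is bounded below, which gives uniqueness. The solution $\varphi(y)=\int_y^\infty e^{-\int_y^zV}F(z)\ud z$ satisfies the $L^\infty$ bound, and
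\[
\by|\varphi(y)|\lesssim\int_y^\infty k(y,z)\,|Fw_0|(z)\ud z,\qquad k(y,z)=\rho(\se z)\,e^{-c\int_y^z\rho}.
\]
As $\rho$ decreases, both $\int_y^\infty k\ud z$ and $\int_0^zk\ud y$ are at most $1/c$. Schur's test bounds $\|\varphi\by\|$. The equation and $|V|w_0\lesssim\by$ then bound $\|\varphi'w_0\|$.
\end{proof}

Let $Mu=-u''+Vu'-V'u$, so that $\cL u=(Mu)'-\eps v_{sxx}u$. Suppose that
\begin{equation}\label{class}
u(0)=0,\qquad u'\in H^2(\mathbb R_+),\qquad \cL u\in L^1 .
\end{equation}
This holds for $u\in\cH$ and for $u=U$. Then $|u|\le\sqrt y\,\|u'\|$, so $Mu$ vanishes at infinity, and
\begin{equation}\label{M}
\Big|Mu+\int_y^\infty\cL u\Big|\lesssim\eps\|u'\|\int_0^\infty\sqrt y\,\rho\ud y\lesssim\eps^{1/4}\|u'\| .
\end{equation}

\begin{lemma}\label{gronwall}
The operator $\cL:\cH\to L^2(w_0)$ is Fredholm of index zero. If $u\in\cH$ and $u'(0)=0$, then $\|u\|_\cH\lesssim\|\cL u\,w_0\|$.
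\end{lemma}

\begin{proof}
By Lemma \ref{first}, the map $u\mapsto-u'''+Vu''$ from $\cH$ to $L^2(w_0)$ has a uniformly bounded inverse. By \eqref{c4}, $w_0|\Lap v_s|\lesssim e^{-y/2}+\delta\by^{-1}$, so
\[
\|u\Lap v_sw_0\|_{y\ge y_0}\lesssim(e^{-y_0/4}+\delta)\|u\|_\cH .
\]
Fix $y_0$ large, independently of $\delta$. For small $\delta$, the operator $\cL+1_{y\le y_0}\Lap v_s$ then has a uniformly bounded inverse. It differs from $\cL$ by a compact operator. Hence $\cL$ has index zero, and
\[
\|u\|_\cH\lesssim\|\cL u\,w_0\|+\sup_{[0,y_0]}|u| .
\]
If $u(0)=u'(0)=0$, Gronwall's inequality for the second order operator $M$ and \eqref{M} give
\[
\sup_{[0,y_0]}|u|\lesssim\|Mu\|_\infty\lesssim\|\cL u\|_{L^1}+\eps^{1/4}\|u'\|\lesssim\|\cL u\,w_0\|+\eps^{1/4}\|u\|_\cH .
\]
The last term is absorbed.
\end{proof}

\subsection{The Degree}

\begin{lemma}\label{degree}
If $u$ satisfies \eqref{class}, then $|\mathbf d(\cL u)|\lesssim\eps^{1/4}\|u'\|$. Furthermore, $|\mathbf d(\cL U)|\gtrsim\se$.
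\end{lemma}

\begin{proof}
Since $v_\parallel(\infty)=v^1_e(0,0)>0$, the kernel $K$ decays exponentially, and $|\mathbf d(F)|\lesssim\|F\|_{L^1}$. Let $M_\parallel$ be $M$ with $V$ replaced by $v_\parallel$. The Prandtl equation at $x=0$ reads $M_\parallel u_\parallel=0$. Therefore
\[
KM_\parallel u=-\Big(e^{-\int_1^yv_\parallel}\,(u_\parallel u'-u_\parallel'u)\Big)',
\]
and $\int KM_\parallel u=0$. By \eqref{c3}, $|(M-M_\parallel)u|\lesssim\se(y|u'|+|u|)$, so $|\int KMu|\lesssim\se\|u'\|$. The first claim now follows from \eqref{M}.

For the second, $\mathrm{NS}(\bu_s)|_{x=0}=\cL U+\Gamma v_s$. In other words,
\[
\cL U=G-\eps^{N_0}g-\Gamma v_s .
\]
By \eqref{c2}, $\|\Gamma v_s\|_{L^1}\lesssim\eps$. So \eqref{c5} gives $\mathbf d(\cL U)=\se\int Kg^{u,1}_{ext,p}+O(\eps)$, and \eqref{hyp3} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.L}]
Let $u\in\cH$ and $\cL u=F$. Write $u=\alpha u_\parallel+r$ with $r'(0)=0$. Since $(M_\parallel u_\parallel)'=0$,
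\[
\cL u_\parallel=(V-v_\parallel)u_\parallel''-(\Lap v_s-v_\parallel'')u_\parallel .
\]
By \eqref{c3} and \eqref{c4}, $\|\cL u_\parallel w_0\|\lesssim\se+\delta\eps\|\by\bY^{-2}\|\lesssim\delta\eps^{1/4}$. Lemma \ref{gronwall} now gives
\begin{equation}\label{r}
\|r\|_\cH\lesssim\|Fw_0\|+\delta\eps^{1/4}|\alpha| .
\end{equation}
Apply Lemma \ref{degree} to $u-\alpha U=r+\alpha(u_\parallel-U)$, and use \eqref{c3} and \eqref{r}:
\[
\se|\alpha|\lesssim|\mathbf d(F)|+\eps^{1/4}\big(\|r'\|+\delta\eps^{1/4}|\alpha|\big)\lesssim\|Fw_0\|+\delta\se|\alpha| .
\]
For small $\delta$ we obtain $|\alpha|\lesssim\eps^{-1/2}\|Fw_0\|$, and then $\|r\|_\cH\lesssim\eps^{-1/4}\|Fw_0\|$. Since $\|u_\parallel\|_*\lesssim1$, \eqref{H} yields $\|u\|_*\lesssim\eps^{-1/2}\|Fw_0\|$. Thus $\cL$ is injective, hence invertible, and \eqref{Linv} holds.

For the last assertion, solve $-\varphi'+V\varphi=b$ by Lemma \ref{first}. Then $\|\varphi\|_\infty\lesssim\se$ and $\|\varphi\by\|\lesssim1$. Differentiating the equation twice gives $\|\{\varphi',\varphi'',\varphi'''\}w_0\|\lesssim1$. So $\psi=\varphi-\varphi(0)$ lies in $\cH$, with $\|\psi\|_*\lesssim1$, and
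\[
\cL\psi-b''=-2V'\varphi'-V''\varphi-\psi\Lap v_s .
\]
By \eqref{c1}, \eqref{c2} and $|\varphi'|\lesssim|\varphi|+|b|$,
\[
w_0|\cL\psi-b''|\lesssim(e^{-y/2}+\se\by)(|\varphi|+|b|)+\se\by^{-1}.
\]
The right side is $O(\se)$ in $L^2$, and \eqref{Linv} gives $\|\psi-\cL^{-1}b''\|_*\lesssim1$.
\end{proof}

\section{Solution to DNS}\label{sec.DNS}

Let $\cV$ be the space of $v\in H^4(\Omega)$ such that
\[
v=v_y=0\ \text{ on }y=0,\qquad v=v_{xx}=0\ \text{ on }x=0,\qquad v_x=v_{xxx}=0\ \text{ on }x=L .
\]
For $u^0\in\cH$ and $v\in\cV$ we write
\[
u=u^0-I_xv_y,\qquad W=v_x,\qquad p=W/u_s,\qquad \zeta=\Lap v .
\]
Division by $u_s$ costs one derivative. Indeed, if $\phi|_{y=0}=0$, then $\phi/u_s=(y/u_s)\int_0^1\phi_y(x,ty)\ud t$, and $y/u_s$ has bounded derivatives on $y\le1$. Minkowski's inequality gives
\begin{equation}\label{div}
\|\D^j(\phi/u_s)\|_{y\le1}\lesssim\sum_{i\le j}\|\D^i\phi_y\|_{y\le1}.
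\end{equation}
In particular $p\in H^2(\Omega)$, and $p$ vanishes on $y=0$ and on $x=L$. We measure $v$ by
\begin{align*}
E_w&=\|\D^4v\,w\|+\|\D^2W\,w\|+\|\D W\|,\\
Q&=\|\D p\|+\|\sqrt{u_s}\D^2p\|+\|p_y\|_{y=0}+\|u_sp_y\|_{x=0}+\se\|u_sp_x\|_{x=L}.
\end{align*}

\begin{theorem}\label{thm.DNS}
For $u^0\in\cH$ and $f\in L^2(w_0)$, the equation
\begin{equation}\label{DNS}
\Lap^2v-R[W]+J=f
\end{equation}
has a unique solution $v\in\cV$. It satisfies
\[
E_{w_0}+Q+\eps^{-1/2}\|\Gamma v\,w_0\|\lesssim\cD:=\|u^0\|_\cH+\|fw_0\|+\eps^{-1/2}\|f\| .
\]
If $f=0$, then $\|\Gamma v\,w_0\|\lesssim L^{1/48}\se\,\|u^0\|_\cH$.
\end{theorem}

We will also use \eqref{DNS} in the form
\begin{equation}\label{cd}
\Lap\zeta-u_s\zeta_x=h:=f-J-W\Lap u_s .
\end{equation}

\subsection{Preliminary Inequalities}

To keep all integrals finite, we work with the bounded weights $w=1$ and $w=w_0/(1+\nu w_0)$, where $0<\nu\le\se$. Uniformly in $\nu$,
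\begin{equation}\label{w}
1\lesssim w\le w_0,\qquad |w^{(k)}|\lesssim\eps^{(k-1)/2}(1+\se w)\quad(1\le k\le4).
\end{equation}
For $w_0$ this follows from $1/\rho\lesssim1+\se w_0$, and the chain rule carries it over to $w$. Estimates pass to $w_0$ by monotone convergence as $\nu\downarrow0$.

\begin{lemma}\label{prelim}
The operator $\Lap^2:\cV\to L^2$ is an isomorphism. For $v\in\cV$,
\begin{align}
\|\{\D^3v,\D^2v,\se\D v,\se\D W,\eps v,\eps W\}w\|+\|\D v\|&\lesssim\sqrt L\,E_w,\label{low}\\
\sup_x\se\,\|\{\D^2W,\D W\}w\|_{L^2_y}&\lesssim\sqrt L\,E_w+\big(E_w\|\D^4v\,w\|\big)^{1/2},\label{trace}\\
\|\D^2W\,w\|&\lesssim\|\zeta_xw\|+\|\D W\|+\sqrt L\,E_w,\label{ell2}\\
\|\D^4v\,w\|&\lesssim\|\Lap\zeta\,w\|+\sqrt L\,E_w .\label{ell4}
\end{align}
\end{lemma}

\begin{proof}
Each derivative $\phi$ of $v$ of order at most three vanishes on $x=0$ or on $x=L$. Hence
\begin{equation}\label{poincare}
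\|\phi w\|\le L\|\phi_xw\|,\qquad \sup_x\|\phi w\|_{L^2_y}\le\sqrt L\,\|\phi_xw\| .
\end{equation}
With $\se\le L$, this bounds every term in \eqref{low} except $v_{yyy}$. Since $|w'|\lesssim w$, interpolation on $y$-intervals of length $\sqrt L$ gives
\[
\|v_{yyy}w\|\lesssim\sqrt L\,\|v_{yyyy}w\|+L^{-1/2}\|v_{yy}w\|\lesssim\sqrt L\,E_w .
\]
In \eqref{trace}, the term $\D W$ is covered by \eqref{poincare}. For $\phi=\se\D^2W\,w$, use $\sup_x\|\phi\|^2_{L^2_y}\le L^{-1}\|\phi\|^2+2\|\phi\|\|\phi_x\|$ and $\eps\le L^2$.

Next, expand $v=\sum_{k\ge0}v_k(y)\sin\lambda_kx$ with $\lambda_k=(k+\frac12)\pi/L$. The lateral conditions allow four termwise derivatives in $x$. On the $k$th mode, $\Lap^2$ is $(\p_y^2-\eps\lambda_k^2)^2$. This is a rescaling of $(\p_y^2-1)^2$, which is an isomorphism from $H^4\cap H^2_0(\mathbb R_+)$ to $L^2$ by the Lax--Milgram lemma. So $\Lap^2$ is an isomorphism, and $\|\D^4v\|\lesssim\|\Lap^2v\|$ with an absolute constant. Two integrations by parts also give $\|\D^2W\|=\|\Lap W\|$.

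Apply these two facts to $wv\in\cV$. By \eqref{w}, the terms in which a derivative falls on $w$ are bounded respectively by
\[
w\big(|\D^3v|+|\D^2v|+\eps|\D v|+\eps|v|\big)\qquad\text{and}\qquad(1+\se w)\big(|\D W|+\se|W|\big).
\]
Now \eqref{low} and $\se\|W\|\le L\|\D W\|$ give \eqref{ell4} and \eqref{ell2}.
\end{proof}

The lower order term is nearly a $y$-derivative. We have $J=\p_yJ_1+\eps J_2$, with
\[
J_1=vu_{sxy}-u_{sx}v_y+\p_x(v_su_y-uv_{sy}),\qquad J_2=vu_{sxxx}-u_{sx}v_{xx}+\p_x(v_su_{xx}-uv_{sxx}).
\]

\begin{lemma}\label{lower}
For $u^0\in\cH$ and $v\in\cV$,
\begin{gather}
\|\p_xJ_1\|+\se\|J_2\|\lesssim E_1+\|u^0\|_\cH,\qquad \|J_1/u_s\|_{x=0}\lesssim\|u^0\|_\cH,\label{J}\\
\|hw\|\lesssim\|fw\|+\|\D W\|+\sqrt L\,\big(E_w+\|u^0\|_\cH\big).\label{h}
\end{gather}
\end{lemma}

\begin{proof}
Recall that $u_x=-v_y$, that $u_{xx}=-W_y$, and that $\|u_y\|\le\sqrt L\|u^0_y\|+L\|v_{yy}\|$. By \eqref{c2},
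\[
|\p_xJ_1|+\se|J_2|\lesssim|\D W|+|\D^2W|+\sum_{\phi\in\{v,W,u,u_x,u_{xx}\}}\Big(|\phi_y|+\frac{|\phi|}y\Big).
\]
On $x=0$ we have $J_1=v_{sx}u^0_y-u^0v_{sxy}$, so $|J_1|/u_s\lesssim|u^0_y|+|u^0|/y$. Hardy's inequality gives \eqref{J}.

Next, $\Lap u=u^0_{yy}-I_xv_{yyy}-\eps W_y$ and $\p_x\Lap u=-\zeta_y$. By \eqref{c1}, \eqref{c2} and $w\le w_0$,
\begin{equation}\label{hpt}
w|h-f|\lesssim w\big(|\zeta|+|\zeta_y|+|I_xv_{yyy}|+\eps|W_y|+\eps|W|+\eps|v|\big)+\by|u^0_{yy}|+\frac{|u|+|v|+|v_y|+|W|}y .
\end{equation}
The term $W/y$ contributes $\|\D W\|$. By Hardy's inequality and \eqref{low}, the others contribute $\sqrt L(E_w+\|u^0\|_\cH)$.
\end{proof}

We need two more facts. First, for $0<\tau\le\frac12$,
\begin{equation}\label{hardy}
\|\phi\|\lesssim\sqrt\tau\,\|\sqrt{u_s}\phi_y\|+\tau^{-1}\|u_s\phi\| .
\end{equation}
To see this, let $\chi$ be a cutoff equal to $1$ on $[0,\tau]$ and to $0$ beyond $2\tau$. Then use $\|\chi\phi\|\le2\|y(\chi\phi)_y\|$, and $u_s\gtrsim\tau$ for $y\ge\tau$.

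Second, if $v\in\cV$ and $\phi\in H^2(\Omega)$ vanishes on $y=0$ and on $x=L$, then
\begin{equation}\label{green}
-(\Lap^2v,\phi_x)=(\D^2W,\D^2\phi)+(W_{yy},\phi_y)_{y=0}+\eps^2(W_{xx},\phi_x)_{x=0}.
\end{equation}
Indeed, $-(v_{yyyy},\phi_x)=(v_{yyy},\phi_{xy})=-(W_{yyy},\phi_y)$. Integrate this term and $-2\eps(W_{xyy},\phi_x)$ by parts in $y$, and integrate $-\eps^2(W_{xxx},\phi_x)$ by parts in $x$.

\subsection{Quotient Estimate}

\begin{lemma}\label{quotient}
If $v\in\cV$ solves \eqref{DNS}, then $E_1+Q\lesssim\cD$ and $\|\D W\|\lesssim L^{1/12}\cD$.
\end{lemma}

\begin{proof}
Put $S=Q+\cD$. From $W=u_sp$ and Hardy's inequality, $\|\D W\|\lesssim\|\D p\|$ and $\|\D^2W\|\lesssim Q$. Then \eqref{ell4}, \eqref{cd} and \eqref{h} give $E_1\lesssim S+\sqrt LE_1$, so $E_1\lesssim S$. Since $R[W]=\D\cdot(u_s^2\D p)$, equation \eqref{DNS} reads
\begin{equation}\label{DNSp}
\Lap\zeta-\D\cdot(u_s^2\D p)=-\p_yJ_1+\tilde f,\qquad \tilde f=f-\eps J_2 .
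\end{equation}
By Lemmas \ref{prelim} and \ref{lower},
\begin{equation}\label{S}
\|\D\zeta\|+\|J_1\|\lesssim\sqrt L\,S,\qquad \se\|\D^2W\|_{x=0}+\|\p_xJ_1\|+\eps^{-1/2}\|\tilde f\|\lesssim S .
\end{equation}
On $x=0$, the condition $W_x=0$ says that $p_x=-(u_{sx}/u_s)p$. Since $p|_{x=L}=0$, it follows that
\begin{equation}\label{p0}
\se\|p\|+\se\|\{p,p_x\}\|_{x=0}\lesssim\sqrt L\,\|\D p\| .
\end{equation}

\emph{Step 1: the multiplier $p$.} Testing \eqref{DNSp} with $p$ gives
\[
\|u_s\D p\|^2=(\D\zeta,\D p)+\eps(\zeta_x-u_s^2p_x,p)_{x=0}+(J_1,p_y)+(\tilde f,p)\lesssim\sqrt L\,S^2,
\]
by \eqref{S} and \eqref{p0}. Taking $\tau=L^{1/6}$ in \eqref{hardy}, we obtain
\begin{equation}\label{Dp}
\|\D p\|\lesssim L^{1/12}S .
\end{equation}

\emph{Step 2: the multiplier $-p_x$.} The Rayleigh term in \eqref{DNSp} gives
\[
\big(\D\cdot(u_s^2\D p),p_x\big)=\tfrac12\|u_sp_y\|_{x=0}^2+\tfrac\eps2\|u_sp_x\|_{x=L}^2-\tfrac\eps2\|u_sp_x\|_{x=0}^2+\big(u_su_{sx},|\D p|^2\big).
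\]
The last two terms are $O(\|\D p\|^2)$, by \eqref{p0}.

For the viscous term we use \eqref{green} with $\phi=p$. Its term on $x=0$ is $O(S\|\D p\|)$, by \eqref{S} and \eqref{p0}. Since $|u_{sx}|\lesssim u_s$ and $|\D^2u_s|\lesssim\by^{-1}\lesssim u_s/y$,
\[
\D^2W:\D^2p=u_s|\D^2p|^2+u_{sy}\,\p_y|\D p|^2+O\Big(u_s\Big(|\D p|+\frac{|p|}y\Big)|\D^2p|\Big).
\]
The middle term integrates to $-(u_{sy}p_y,p_y)_{y=0}+O(\|\D p\|^2)$. On the wall $W_{yy}=2u_{sy}p_y$, so the wall term in \eqref{green} is $2(u_{sy}p_y,p_y)_{y=0}$. Hence
\[
-(\Lap^2v,p_x)=\|\sqrt{u_s}\D^2p\|^2+(u_{sy}p_y,p_y)_{y=0}+O(S\|\D p\|),
\]
and $u_{sy}|_{y=0}\simeq1$ by \eqref{c1}.

By \eqref{J} and \eqref{S}, the right side of \eqref{DNSp} contributes
\[
(\p_yJ_1-\tilde f,p_x)=(\p_xJ_1,p_y)+(J_1,p_y)_{x=0}-(\tilde f,p_x)\lesssim S\|\D p\|+\cD Q .
\]
Altogether $Q^2\lesssim S\|\D p\|+\cD Q\lesssim L^{1/12}(Q+\cD)^2+\cD Q$. For small $L$ this gives $S\lesssim\cD$, and \eqref{Dp} gives the bound on $\D W$.
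\end{proof}

\subsection{Weighted Estimate and Existence}

\begin{lemma}\label{weighted}
If $v\in\cV$ solves \eqref{DNS}, then $E_{w_0}\lesssim\cD$. If also $f=0$, then $\|\D^4v\,w_0\|\lesssim L^{1/24}\cD$.
\end{lemma}

\begin{proof}
We have $\zeta|_{x=0}=0$ and $\zeta_x|_{x=L}=0$. Test \eqref{cd} with $-\eta\zeta_x$, where $\eta=\theta^3w^2$ vanishes on the wall:
\[
(u_s\zeta_x,\eta\zeta_x)+\tfrac12\|\sqrt\eta\,\zeta_y\|^2_{x=L}+\tfrac\eps2\|\sqrt\eta\,\zeta_x\|^2_{x=0}=-(\eta h+\eta'\zeta_y,\zeta_x).
\]
Since $u_s\eta\simeq\theta^4w^2$ and $\eta+|\eta'|\lesssim\theta^2w^2$, this and \eqref{low}, \eqref{h} yield
\begin{equation}\label{vort}
\|\theta^2\zeta_xw\|\lesssim\|hw\|+\|\zeta_yw\|\lesssim\|fw\|+L^{1/12}\cD+\sqrt L\,E_w,
\end{equation}
where we used Lemma \ref{quotient} for $\|\D W\|$. Now $\|\zeta_xw\|\lesssim E_1+\|\theta^2\zeta_xw\|$. So \eqref{ell2}, \eqref{ell4} and \eqref{cd} give $E_w\lesssim\cD+\sqrt LE_w$, and hence $E_w\lesssim\cD$.

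If $f=0$, the right side of \eqref{vort} is $O(L^{1/12}\cD)$. For $0<\tau<1$ we have $u_sw\lesssim\tau+\tau^{-1}\theta^2w$. By \eqref{ell4} and \eqref{cd},
\[
\|\D^4v\,w\|\lesssim\|u_s\zeta_xw\|+L^{1/12}\cD\lesssim(\tau+\tau^{-1}L^{1/12})\cD .
\]
Take $\tau=L^{1/24}$, and let $w\uparrow w_0$ in both estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.DNS}]
Since $|\Gamma v|\lesssim\eps(|\D^2W|+|\D W|)|_{x=0}$, the estimates follow from Lemmas \ref{quotient} and \ref{weighted} and from \eqref{trace}. They imply uniqueness.

For existence, fix $\eps$ and $L$, and move the terms containing $u^0$, which lie in $L^2$, to the right side. What remains is an injective operator $T:\cV\to L^2$. Let $T_c=\Lap^2-c\Lap\p_x$ for $0\le c\le u_\infty$. By \eqref{green} with $\phi=W$,
\[
-(T_cv,W_x)=\|\D^2W\|^2+\tfrac c2\big(\|W_y\|^2_{x=0}+\eps\|W_x\|^2_{x=L}\big).
\]
As $\|W_x\|\le\eps^{-1}\|\D^2W\|$, we get $\|\Lap^2v\|\le C_\eps\|T_cv\|$, uniformly in $c$. The operator $T_0$ is invertible by Lemma \ref{prelim}, so $T_{u_\infty}$ is invertible by the method of continuity. The difference $T-T_{u_\infty}$ involves derivatives of order at most three, some under $I_x$. By \eqref{c2} its coefficients tend to zero as $y\to\infty$, so it is compact. Thus $T$ has index zero, and it is onto.
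\end{proof}

\section{Solution to NS}\label{sec.NS}

\subsection{The Linear Problem}

Let $\cZ$ be the Banach space of fields $\bu=[u^0-I_xv_y,v]$, with $u^0\in\cH$ and $v\in\cV$, for which
\[
\|\bu\|_\cZ=\|u^0\|_*+E_{w_0}+Q<\infty .
\]

\begin{proposition}\label{linear}
If $Fw_0\in H^1_xL^2_y$, then $\cA\bu=F$ has a unique solution in $\cZ$, and
\begin{equation}\label{Ainv}
\|\bu\|_\cZ\lesssim\|\cL^{-1}(F|_{x=0})\|_*+\|F_xw_0\|+\eps^{-1/2}\|F_x\|\lesssim\eps^{-1/2}\|Fw_0\|_{H^1_xL^2_y}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v[u^0,f]$ be the solution given by Theorem \ref{thm.DNS}. It is linear in $(u^0,f)$. By \eqref{split1} and \eqref{split2}, $\cA\bu=F$ holds if and only if $v=v[u^0,F_x]$ and
\[
u^0+\cL^{-1}\Gamma v[u^0,0]=\cL^{-1}(F|_{x=0})-\cL^{-1}\Gamma v[0,F_x].
\]
Theorems \ref{thm.L} and \ref{thm.DNS} give
\[
\|\cL^{-1}\Gamma v[u^0,0]\|_*\lesssim L^{1/48}\|u^0\|_*,\qquad \|\cL^{-1}\Gamma v[0,F_x]\|_*\lesssim\|F_xw_0\|+\eps^{-1/2}\|F_x\| .
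\]
For small $L$, a Neumann series determines and bounds $u^0$. Theorem \ref{thm.DNS} then bounds $v$.
\end{proof}

\subsection{Embeddings}

Define
\[
|\bu|_{1}=\|\{u,v/\rho\}\|_{H^1_xL^\infty_y},\qquad |\bu|_{2}=\|\{\by\Lap u,w_0\Lap v\}\|_{H^1_xL^2_y}.
\]
The $H^1_x$ norms control the supremum in $x$, so the product rule gives
\begin{equation}\label{bilinear}
\|\cN(\bu,\bar\bu)w_0\|_{H^1_xL^2_y}\lesssim|\bu|_1\,|\bar\bu|_2 .
\end{equation}

\begin{lemma}\label{embed}
\textup{(a)} If $\bu\in\cZ$, then $|\bu|_2+\|\bu\|_\cX\lesssim\|\bu\|_\cZ$.

\noindent\textup{(b)} If $\bu\in\cX$ is divergence-free and satisfies \eqref{bc} with $a_i=0$, then $|\bu|_1\lesssim\eps^{-1/2}\|\bu\|_\cX$.
\end{lemma}

\begin{proof}
Let $\mu=1+\se w_0$, so that $1/\rho\lesssim\mu$ and $|||q|||_\mu\simeq|||q|||_1+\se|||q|||_{w_0}$. Let $\sigma=u_{sx}/u_s$. This function has bounded derivatives, and $q_x=p-\sigma q$.

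(a) Write $E=E_{w_0}$. We have $\Lap\bu|_{x=0}=[u^0_{yy}-\eps W_y,0]$ and $\p_x\Lap\bu=[-\zeta_y,\zeta_x]$. So \eqref{low} and \eqref{trace} give $|\bu|_2+||||v||||_{w_0}\lesssim\|\bu\|_\cZ$. Since $|\kappa|\lesssim\|u^0\|_\cH$, also $\|u^0\|_B\lesssim\|u^0\|_*$. The total power of $\eps$ in front of each $||||v||||$ in the $\cX$ norm is positive, so it remains to show that $|||q|||_\mu\lesssim E+Q$.

On $y\le1$ we have $\mu\simeq1$, and \eqref{div} gives $\|\D^jq\|_{y\le1}\lesssim E$ for $j\le3$. With $q_x=p-\sigma q$, this bounds the interior terms in this region, and the traces on $y=0$, by $E+Q$.

On $y\ge1$, the function $1/u_s$ has bounded derivatives, and those containing a factor $\D$ are $O(e^{-y}+\se)$. By \eqref{low}, \eqref{poincare} and Hardy's inequality,
\[
\|\{\D^2W,\D W,\se W,\D^3v,\D^2v,\D v,\se v\}\mu\|+\|\{v,W\}/y\|\lesssim E .
\]
Leibniz' rule, with this bound and \eqref{low}, gives
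\[
\|\{\D q_x,\D^2q_x,q_{yyy}\}\mu\|_{y\ge1}+\|\se p_{xy}w_0\|_{y\ge1}\lesssim E .
\]

On $x=0$ we have $q_{xy}=p_y$. Since $p_y|_{x=L}=0$,
\[
\|u_sp_y\mu\|_{x=0}\lesssim Q+\|\se p_{xy}w_0\|_{y\ge1}\lesssim Q+E .
\]
On $x=L$ we have $u_sp_x=W_x$ and $u_sq_{xx}=W_x+O(|v|)$. By \eqref{trace} and \eqref{poincare},
\[
\se\|u_sq_{xx}\mu\|_{x=L}\lesssim Q+\eps\|W_xw_0\|_{x=L}+\|\se W\mu\|\lesssim Q+E .
\]

(b) Let $\|\bu\|_\cX=1$. We have $|\bu|_1\lesssim\|u^0\|_\infty+\|\{v_y,\mu W\}\|_{L^2_xL^\infty_y}$. The $B$ norm gives $\|u^0_y\|\lesssim\eps^{-1/4}$. By Hardy's inequality and $Y\lesssim\rho^{-1/2}$, it also gives $\|Yu^0_y\|\lesssim\|Yyu^0_{yy}\|\lesssim\eps^{-1/4}$. Therefore
\[
\|u^0\|_\infty\le\|\bY^{-1}\|\,\|\bY u^0_y\|\lesssim\eps^{-1/2}.
\]
Next, \eqref{hardy} gives $\|\D q_x\,\mu\|\lesssim|||q|||_\mu\lesssim\eps^{-1/4}$. Since $q=I_xq_x$, and $q_x=-\sigma q$ on $x=L$, we have $\|q_x\mu\|\lesssim L\|q_x\mu\|+L\|q_{xx}\mu\|$. Hence $\|q_x\mu\|\lesssim\eps^{-3/4}$. Likewise $q=I_xq_x$ gives $\|\theta\{q_y,q_{yy}\}\|\lesssim\eps^{-1/4}$.

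For a nondecreasing weight $\omega(y)\ge0$ and $\phi$ vanishing at $y=\infty$,
\[
\|\omega\phi\|^2_{L^2_xL^\infty_y}\le2\|\omega\phi\|\,\|\omega\phi_y\| .
\]
Taking $(\omega,\phi)=(\mu,q_x)$ and $(\theta,q_y)$, we get $\|\{\mu q_x,\mu q,\theta q_y\}\|_{L^2_xL^\infty_y}\lesssim\eps^{-1/2}$. This suffices, because $|W|\lesssim|q_x|+|q|$ and $|v_y|\lesssim\theta|q_y|+|q|$.
\end{proof}

\subsection{Proof of the Main Theorem}

The assertion about the profiles is Theorem \ref{construct}.

\subsubsection*{\normalfont\textit{Step 1: The boundary data}}

As in \cite{GI}, we lift the data by
\[
\tilde v=a_0+x\big(a_1-La_2-\tfrac12L^2a_3\big)+\tfrac12x^2a_2+\tfrac16x^3a_3,\qquad \tilde\bu=[-I_x\tilde v_y,\tilde v].
\]
By \eqref{data}, and by \eqref{div} applied to the $x$-derivatives of $\tilde v$, we have $|\tilde\bu|_1+|\tilde\bu|_2+\|\tilde\bu\|_\cX\lesssim1$. Put $a=\sum_{i\le3,\,j\le4}|\p_y^ja_i|$ and $b=Ua_0$. Since $\cA\tilde\bu|_{x=0}=-R[\tilde v]|_{x=0}+\Gamma\tilde v$, \eqref{c2} gives
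\[
|\p_x\cA\tilde\bu|\lesssim a,\qquad \big|\cA\tilde\bu|_{x=0}+b''\big|\lesssim(e^{-y}+\se)\,a .
\]
By \eqref{data}, the last expression is $O(\se)$ in $L^2(w_0)$, and $b$ satisfies the hypotheses of Theorem \ref{thm.L}. The first bound in \eqref{Ainv} thus yields $\|\cA^{-1}(\cA\tilde\bu)\|_\cZ\lesssim1$, where $\cA^{-1}$ denotes the solution operator of Proposition \ref{linear}. The second bound and \eqref{c5} yield $\|\cA^{-1}g\|_\cZ\lesssim1$. So $\bu_1=\cA^{-1}(g-\cA\tilde\bu)$ satisfies $\|\bu_1\|_\cZ\le C_0$ for a constant $C_0$.

\subsubsection*{\normalfont\textit{Step 2: Existence}}

For $\bu\in\cZ$, the field $\bu^{(\eps)}=\tilde\bu+\bu$ solves \eqref{rem}--\eqref{bc} if and only if
\[
\bu=\Phi(\bu):=\bu_1-\eps^{N_0}\cA^{-1}\cN(\tilde\bu+\bu,\tilde\bu+\bu).
\]
By \eqref{Ainv}, \eqref{bilinear} and Lemma \ref{embed}, on the ball $\|\bu\|_\cZ\le2C_0$ the last term has size and Lipschitz constant $O(\eps^{N_0-1})$. Since $N_0>1$, the map $\Phi$ is a contraction of this ball for small $\eps$. By Lemma \ref{embed}, its fixed point satisfies
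\[
\|\bu\|_\cX+\|\bu^{(\eps)}\|_\cX\lesssim1,\qquad \eps^{N_0}\|\bu^{(\eps)}\|_\infty\lesssim\eps^{N_0-\frac12}\le\se .
\]
Inserting the second bound into \eqref{exp} gives \eqref{limit}.

\subsubsection*{\normalfont\textit{Step 3: Uniqueness}}

Let $\tilde\bu+\bar\bu$ be any solution in $\cX$. We first check that $\bar\bu\in\cZ$. By the finiteness of $||||\bar v||||_{w_0}$ and by \eqref{poincare}, every derivative of $\bar v$ of order at most four, except possibly $\bar v_{yyyy}$, lies in $L^2(w_0)$. Also $\bar u^0_y$ and $\by\bar u^0_{yy}$ lie in $L^2$. Hence $|\bar\bu|_2<\infty$, and $|\bar\bu|_1<\infty$ by Lemma \ref{embed}(b). By \eqref{rem} and \eqref{bilinear}, $w_0\cA\bar\bu\in H^1_xL^2_y$. Now \eqref{cd} and \eqref{hpt} show that $\bar v_{yyyy}\in L^2(w_0)$, and \eqref{split1} shows that $\bar u^0_{yyy}\in L^2(w_0)$. So $\bar\bu\in\cZ$.

The difference $\mathbf z=\bar\bu-\bu$ solves
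\[
\cA\mathbf z=-\eps^{N_0}\big\{\cN(\tilde\bu+\bar\bu,\mathbf z)+\cN(\mathbf z,\tilde\bu+\bu)\big\}.
\]
By \eqref{Ainv}, \eqref{bilinear} and Lemma \ref{embed},
\[
\|\mathbf z\|_\cZ\lesssim\eps^{N_0-1}\big(1+\|\bar\bu\|_\cX\big)\|\mathbf z\|_\cZ .
\]
If $\|\tilde\bu+\bar\bu\|_\cX\le c\,\eps^{1-N_0}$ with $c$ small, then $\mathbf z=0$. This proves Theorem \ref{main}. \qed

\appendix

\section{The Approximate Solution}\label{app}

The profiles are constructed in \cite{GIr}. The version with a force is recorded in \cite[Appendix A]{GI}, together with the equations for each layer. We use the following part of it.

\begin{theorem}[Guo--Iyer]\label{construct}
Let $u^0_e\simeq1$ be smooth, with rapidly decaying derivatives. Let $u_\parallel>0$ for $y>0$, with $u_\parallel'(0)>0$ and $u_\parallel''(0)=u_\parallel'''(0)=0$. Suppose that the lateral data of the layers and the coefficients of the force are smooth, decay rapidly, and satisfy the corner and integral compatibility conditions of \cite{GIr,GI}. Suppose also that $\|\bY^k\p_Y^j(v^i_e|_{x=L}-v^i_e|_{x=0})\|_\infty\lesssim L$. Then for small $L$ the profiles in \eqref{exp} exist and are smooth, and the following hold.
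\begin{enumerate}
\item[(i)] The field $[u_s,v_s]$ is bounded and divergence-free, and vanishes on $y=0$. With the corresponding pressure, it cancels all terms of \eqref{NS} through order $\eps^2$.
\item[(ii)] The field $[\bar u,\bar v]=[u^0_p,v^0_p]-[u^0_p,v^0_p]|_{y=0}$ solves $\bar u\bar u_x+\bar v\bar u_y=\bar u_{yy}$ and $\bar u_x+\bar v_y=0$, and $\bar u\simeq\min(y,1)$.
\item[(iii)] The Prandtl terms and their derivatives are $O(e^{-2y})$. The exception is the last one, which is cut off and has in addition a smooth part, depending on $(x,Y)$ and supported in $Y\le2$.
\item[(iv)] The Euler correctors and their derivatives decay in $Y$, algebraically or exponentially.
\end{enumerate}
\end{theorem}

\subsection{Conventions on Decay and Forcing}

By (i), the error left in \eqref{NS} is $\eps^{5/2}$ times a finite sum of products of profiles, listed in \cite[Appendix A]{GI}. The products with a decaying Prandtl factor are $O(e^{-y})$, as are their derivatives. The others are smooth functions of $(x,Y)$, on which the curl $(\p_y,-\se\p_x)$ gains a factor $\se$. The error in the vorticity equation therefore has the form
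\begin{equation}\label{res}
\eps^{5/2}O(e^{-y})+\eps^3\mathcal E(x,Y).
\end{equation}

We read the standing assumptions of \cite{GI} as follows. These conventions are part of the hypotheses of Theorem \ref{main}, and the bounds are uniform in $\eps$ and $L$.
\begin{enumerate}
\item[(A)] Each $v^i_e$ and its derivatives are $O(\rho)$. Each $u^i_e$ with $i\ge1$, each Euler coefficient of the force, and their derivatives are $O(\bY^{-2})$. The Prandtl coefficients of the force decay as in (iii). This fixes the rates in (iv), in line with the hypothesis of \cite{GI} that $v^i_e/v^1_e$ is bounded on $x=0$. The restriction $m\ge2$ enters that paper in its lemma ``Boundary Estimates'', which needs $Yv_{sx}/\sqrt{v^1_e}$ to be bounded.
\item[(B)] The first corrector solves $u^0_e\Delta v^1_e=u^0_{eYY}v^1_e$, as in \cite[Section 2.3]{GI}. Equivalently, the Euler force of order $\se$ has no curl.
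\item[(C)] We have $|\Delta v^i_e|+|\Delta v^i_{ex}|\lesssim\rho\bY^{-2}$ and $\|\bY\rho^{-1}\mathcal E\|_{H^1_xL^2_Y}\lesssim1$. For $i=1$ the first bound follows from (B). In \cite{GI} it is used for every $i$, in the lemmas ``Multiscale Estimate'' and ``Boundary Estimates''. The second bound says that the error is square integrable with the weight $w_0$, as the forcing estimate there requires.
\item[(D)] The last term of the force, $\eps^{N_0}[g^{u,(\eps)}_{ext},\se g^{v,(\eps)}_{ext}]$, does not appear in the remainder system of \cite{GI}. We allow it, provided that $\|(\p_yg^{u,(\eps)}_{ext}-\eps\p_xg^{v,(\eps)}_{ext})w_0\|_{H^1_xL^2_y}\lesssim\se$.
\end{enumerate}

\subsection{Verification of \eqref{c1}--\eqref{c5}}

The bounds \eqref{c2} follow from (iii) and (A), since $\p_y=\se\p_Y$ on the Euler terms. With the no-slip condition they give the second bound in \eqref{c1}. On bounded intervals of $y$ we have $u_s=\bar u+O(\se y)$, and everywhere $u_s=u^0_e+O(e^{-y}+\se)$. So $u_s\simeq\theta$. The third bound in \eqref{c1} follows from (C) and $\eps\bY^{-2}\le\by^{-2}$.

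On $x=0$, \eqref{hyp1} and (A) give $V\ge c\rho-Ce^{-y}$, and \eqref{exp} gives $V'-v_\parallel'=O(\se)$. Also
\[
U'-u_\parallel'=\se\,u^0_{eY}+O\big(\se\,e^{-y}+\eps\bY^{-2}\big),
\]
and $|u^0_{eY}|\le\delta\bY^{-1}$ by \eqref{hyp2}. Since $\eps^{1/4}\le\delta$, this proves \eqref{c3}. In $\Lap v_s-v_\parallel''$, the decaying Prandtl terms contribute $O(\se e^{-y})$. The term $\eps\Delta v^1_e$ contributes $O(\delta\eps\rho\bY^{-2})$, by (B) and \eqref{hyp2}. The rest contribute $O(\eps^{3/2}\rho\bY^{-2})$, by (C) and (iii). This proves \eqref{c4}.

By (A) and (B), $G-\se\,\p_yg^{u,1}_{ext,p}$ is $O(\eps e^{-y}+\eps^{3/2}\bY^{-2})$ plus the contribution of (D). It is therefore $O(\eps)$ in $L^1_y$. Finally, by (C), the error \eqref{res} multiplied by $w_0$ has norm $O(\eps^{5/2}+\eps^{3-\frac34})$ in $H^1_xL^2_y$. With (D),
\[
\|gw_0\|_{H^1_xL^2_y}\lesssim\eps^{\frac94-N_0}+\se\lesssim\se,
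\]
because $N_0\le\frac74$. This proves \eqref{c5}.

\end{document}
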